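\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
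\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}

\begin{document}

\title[A short proof of the multiplicity formula]{A short proof of the
multiplicity formula for Bessel and Fourier--Jacobi models over Archimedean
local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bessel models, Fourier--Jacobi models, standard representations,
local Gan--Gross--Prasad conjecture}
\subjclass[2020]{Primary 22E50, 22E45}

\begin{abstract}
This article gives a short proof of C.~Chen's theorem that, over $\BR$ and
$\BC$, a pair of standard representations of classical groups has the same
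Bessel or Fourier--Jacobi multiplicity as its tempered inducing data. One decay
estimate shows that the relevant integrals converge and that they account for
all invariant functionals. The proof uses no meromorphic continuation, no
Schwartz homology, no second adjointness, and no multiplicity-one theorem for
classical groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bessel and Fourier--Jacobi models describe how a representation of a classical
group restricts to a smaller group of the same type. The local
Gan--Gross--Prasad conjecture \cite{GGP12} predicts their multiplicities for
generic $L$-parameters. The passage from tempered to generic parameters rests on
a multiplicity formula for induced representations, which is the subject of this
article.

Let $F=\BR$ or $\BC$, and let $E/F$ be a field extension of degree at most two.
We consider two families of pairs $(V,W)$ of spaces over $E$.
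\begin{itemize}
\item[(B)] The spaces are hermitian, and one is the orthogonal sum of the other,
an anisotropic line and some hyperbolic planes. The groups $G_V,G_W$ are special
orthogonal or unitary.
\item[(FJ)] The spaces are skew-hermitian, and one is the orthogonal sum of the
other and some hyperbolic planes. The groups $G_V,G_W$ are symplectic,
metaplectic or unitary.
\end{itemize}
Such pairs are called \textbf{admissible}. For Casselman--Wallach
representations $\pi_V,\pi_W$ of $G_V,G_W$, we write $m(\pi_V,\pi_W)$ for the
dimension of the space of Bessel functionals in case (B), and of
Fourier--Jacobi functionals in case (FJ). In the latter case the Weil
representation is included in the notation (Definition \ref{def: m}).

Over non-Archimedean fields, the multiplicity formula for Bessel models is due
to M\oe glin and Waldspurger \cite{MW12} for special orthogonal groups, and to
Gan and Ichino \cite{GI16} for unitary groups. Over Archimedean fields, the
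reduction to tempered parameters for Bessel models was carried out by Xue
\cite{Xue} for unitary groups and by Chen \cite{Che25} for special orthogonal
groups. Chen then proved the formula in all Archimedean cases
\cite[Conjecture 3 and Theorem 1]{Che23}. His result is an input to the
completion of the local conjecture in \cite{CCZ26}. We give a new proof of it.

\begin{theorem}\label{thm: main}
Let $(V,W)$ be an admissible pair of type (B) or (FJ), and let
\begin{align*}
\pi_V&=|\det|_E^{s_{V,1}}\sigma_{V,1}\times\cdots\times
|\det|_E^{s_{V,l_V}}\sigma_{V,l_V}\rtimes\pi_{V_0},\\
\pi_W&=|\det|_E^{s_{W,1}}\sigma_{W,1}\times\cdots\times
|\det|_E^{s_{W,l_W}}\sigma_{W,l_W}\rtimes\pi_{W_0}
\end{align*}
be possibly reducible representations, where
$\sigma_{V,i},\sigma_{W,i},\pi_{V_0},\pi_{W_0}$ are irreducible and tempered,
and
\[
\Re(s_{V,1})\geqslant\cdots\geqslant\Re(s_{V,l_V})\geqslant0,\qquad
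\Re(s_{W,1})\geqslant\cdots\geqslant\Re(s_{W,l_W})\geqslant0.
\]
Then $m(\pi_V,\pi_W)=m(\pi_{V_0},\pi_{W_0})$.
\end{theorem}

In \cite{Che23} the real parts are positive. Allowing them to vanish costs
nothing here, and then the theorem also contains the reduction of tempered
multiplicities to corank at most one.

The proof in \cite{Che23} has three parts, each with its own tools. The
reduction to small corank uses Schwartz homology and a mirabolic filtration of
principal series. The inequality $\leqslant$ uses a filtration of the discrete
series of $\GL_2(\BR)$ and a vanishing theorem based on second adjointness. The
inequality $\geqslant$ uses the multiplicity-one theorems and two meromorphic
continuations, one by asymptotic expansions and one by holonomicity.

We replace these parts by two equalities. For $s\in\BR$, let $\CT_s$ be the set
of representations $|\det|_E^s\sigma$, where $\sigma$ is an irreducible tempered
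representation of some $\GL_k(E)$, $k\geqslant0$. For $e\geqslant 0$, call a
representation of $G_V$ \textbf{standard of height $\leqslant e$} if it has the
form $\sigma_1\times\cdots\times\sigma_l\rtimes\pi_0$ with $\pi_0$ irreducible
and tempered, $\sigma_i\in\CT_{e_i}$, and
$e\geqslant e_1\geqslant\cdots\geqslant e_l\geqslant0$.

\begin{theorem}\label{thm: steps}
Let $(V,W)$ be admissible with $\dim V\geqslant\dim W$. Let $\pi_V$ be standard
of height $\leqslant e$, and let $\pi_W$ be a Casselman--Wallach representation.
\begin{enumerate}
\item (Induction inside $V$) If $\sigma\in\CT_s$ is a representation of
$\GL_k(E)$, with $s>e-\frac12$ and $\dim W+2k\leqslant\dim V$, then
\[
m(\pi_V,\sigma\rtimes\pi_W)=m(\pi_V,\pi_W).
\]
\item (Induction past $V$) If $\dim V-\dim W\leqslant1$ and $\pi_W$ is also
standard of height $\leqslant e$, then
\[
m(\pi_V,|\cdot|_E^e\rtimes\pi_W)=m(\pi_V,\pi_W).
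\]
\end{enumerate}
\end{theorem}

Both equalities come from Lemma \ref{lem: decay}, which transfers the usual
bound for matrix coefficients to equivariant functionals. For Point (1) we apply
an elementary lemma on the Fourier transform repeatedly. At each step the
estimate excludes distributions supported at the origin, and it also makes the
integral over the complement of the origin converge. For Point (2) we argue in
the same way on the variety of isotropic lines. In case (FJ), the margin
$\frac12$ in Point (1) lets us first move the exponent far to the right, where
convergence is immediate. Theorem \ref{thm: main} follows formally from
Theorem \ref{thm: steps}.

Several ideas are taken from earlier work. Removing the largest exponent first,
and exchanging the two groups by induction, is the strategy of \cite{MW12}; see
also \cite[\S\S15--16]{GGP12}, and \cite{Cha21} for general linear groups.
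Descent along mirabolic subgroups goes back to \cite{JPSS83,Ber84}. The
open-orbit integrals and their convergence for large exponents appear in
\cite{JSZ10,LS13}, and the orbits in Section \ref{sec: cosets} are among those
used in \cite{Che23}. The proof of Lemma \ref{lem: decay} adapts the smoothing
argument that Beuzart-Plessis applied to tempered Bessel functionals
\cite[\S7.3]{BP20}. For tempered representations of unitary groups, unfolding
identities related to Point (1) appear in \cite[\S8]{BPC23} and
\cite[\S9]{BLX26}. What is added here is that, for nontempered standard
representations, the estimate turns these constructions into bijections in a
range large enough to prove Theorem \ref{thm: main}.

Section \ref{sec: prelim} defines the models and states the tools. Section
\ref{sec: integral} proves Theorem \ref{thm: steps}, and Section \ref{sec: main}
deduces Theorem \ref{thm: main}. The decay estimate is proved in Appendix
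\ref{sec: app}.

\section{Preliminaries}\label{sec: prelim}

\subsection{The Bessel and Fourier--Jacobi models}

Let $|\cdot|_E$ be the normalized absolute value, so that $|t|_E=t^d$ for $t>0$,
where $d=[E:\BR]$. Put $\tr(a)=\frac12(a+\bar a)$, where the bar generates
$\mathrm{Gal}(E/F)$. Fix a nontrivial unitary character $\psi$ of $F$ and put
$\psi_E=\psi\circ\tr$. Forms $\langle\,,\rangle$ are nondegenerate and linear in
the first variable, and $[v,w]=\tr\langle v,w\rangle$. We write $\GL_k$ for
$\GL_k(E)$ and $N_k$ for its upper unitriangular subgroup, and we put
$\psi_{N_k}(n)=\psi_E(\sum_i n_{i,i+1})$.

The group $G_V$ is the isometry group of $V$, with two exceptions. For quadratic
spaces it is $\SO(V)$; the proofs apply equally to $\mathrm{O}(V)$. For real
symplectic spaces it is the metaplectic double cover, and representations of
$\Sp(V)$ are pulled back to it. In this last case exactly one of $\pi_V,\pi_W$
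is genuine. Subgroups are then replaced by their preimages, except that
unipotent subgroups and the one-parameter groups $\{a_t\}_{t>0}$ below are
lifted canonically.

A decomposition $V=X\oplus V'\oplus Y$ always means that $X,Y$ are totally
isotropic, in duality, and orthogonal to $V'$. The stabilizer of $X$ is
$P_X=(\GL(X)\times G_{V'})U_X$, with modular character
\begin{equation}\label{equ: delta}
\delta_{P_X}(a)=|\det a|_E^{\dim V-\dim X-\kappa},\qquad a\in\GL(X).
\end{equation}
Here $\kappa=1,0,-1$ for orthogonal, unitary and symplectic groups,
respectively.

\subsubsection*{Weil representations}
In case (FJ), let $\CH(V)=V\times F$ be the Heisenberg group, with product
$(v,c)(v',c')=(v+v',c+c'+\frac12[v,v'])$. Let $\omega_V$ be the smooth Weil
representation of $G_V\ltimes\CH(V)$ attached to $\psi$. For unitary groups we
use the same splitting character for all spaces. If $V=X\oplus V'\oplus Y$, the
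mixed model (see, e.g., \cite[\S7]{GI16}) realizes $\omega_V$ on
$\CS(Y,\omega_{V'})$. The group $G_{V'}$ acts on the values, and
\begin{equation}\label{equ: mixed}
\begin{aligned}
(\omega_V(x)\varphi)(y)&=\psi([x,y])\varphi(y),&&x\in X\subset\CH(V),\\
(\omega_V(a)\varphi)(y)&=\chi(a)|\det a|_E^{1/2}\varphi(a^{-1}y),&&a\in\GL(X),\\
(\omega_V(u)\varphi)(y)&=\omega_{V'}(h_y(u))\varphi(y),&&u\in U_X.
\end{aligned}
\end{equation}
Here $\chi$ is a unitary character, and $h_y:U_X\to\CH(V')$ is the homomorphism
\begin{equation}\label{equ: hy}
h_y(u)=\big(\mathrm{pr}_{V'}(uy),\tfrac12[uy,y]\big).
\end{equation}
A Schwartz function vanishing at $y$ is a finite sum of Schwartz functions
multiplied by real affine functions vanishing at $y$. This gives the following
fact about continuous linear or multilinear forms.
\begin{equation}\label{equ: ev}
\parbox{0.8\textwidth}{A form transforms by $x\mapsto\psi([x,y])$ under $X$
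acting on $\omega_V$ if and only if it factors through
$\varphi\mapsto\varphi(y)$.}
\end{equation}
In case (B), we put $\omega_V=\BC$ for every $V$.

\subsubsection*{The models}
Let $(V,W)$ be admissible with $\dim V\geqslant\dim W$. Write
\begin{equation}\label{equ: VW}
V=X\oplus(W\oplus^\perp D)\oplus Y,\qquad r=\dim X,
\end{equation}
where $D=Ez_0$ is an anisotropic line in case (B), and $D=0$ in case (FJ).
Choose bases $x_1,\dots,x_r$ of $X$ and $y_1,\dots,y_r$ of $Y$ with
$\langle x_i,y_j\rangle=\delta_{ij}$, so that $\GL(X)=\GL_r$. Put
$H=(G_W\times N_r)U_X$. For $g\in G_W$, $n\in N_r$ and $u\in U_X$, define
\[
\nu(gnu)=\begin{cases}
\psi_{N_r}(n)^{-1}\psi([uz_0,y_r])^{-1}&\text{in case (B)},\\
\psi_{N_r}(n)^{-1}\omega_W(g)\,\omega_W(h_{y_r}(u))&\text{in case (FJ)}.
\end{cases}
\]
When $r=0$, this means $H=G_W$ and $\nu=\omega_W$.

\subsection{Representations and multiplicities}

Representations are smooth Fr\'echet representations of moderate growth. This
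class is stable under Hausdorff quotients and completed projective tensor
products $\hot$. All functionals, multilinear forms and seminorms are
continuous. Tempered representations are taken in their Casselman--Wallach
realizations.

We write $\times$ and $\rtimes$ for normalized smooth parabolic induction. To
form $\sigma\rtimes\pi$, we extend $\pi$ from $G_{V'}$ to $P_X$ trivially,
except that for genuine $\pi$ the cover of $\GL(X)$ acts by the usual genuine
unitary character attached to $\psi$.

\begin{defin}\label{def: m}
With $N_rU_X$ acting trivially on $\pi_W$, put
\[
m(\pi_V,\pi_W)=m(\pi_W,\pi_V)=\dim\Hom_H(\pi_V\hot\pi_W\hot\nu,\BC)
\in\{0,1,2,\dots,\infty\}.
\]
\end{defin}

This number does not depend on the choices in \eqref{equ: VW}. Indeed, rescaling
$(z_0,x_i,y_i)$ to $(cz_0,cx_i,\bar c^{-1}y_i)$ does not change $(H,\nu)$, and
up to rescaling any two choices differ by an isometry, by Witt's theorem. For
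quadratic spaces, $c=-1$ adjusts the determinant of that isometry. Witt's
theorem also shows that a pair stays admissible when hyperbolic planes are added
to or removed from either space. So both sides of Theorem \ref{thm: main} are
defined, whichever of $V_0,W_0$ is larger. In case (FJ), our $m(\pi_V,\pi_W)$ is
written $m(\pi_V\boxtimes(\pi_W\otimes\omega_{W,\psi}))$ in \cite{Che23}.

We use two classical facts about $\GL_k$. First, the product of two irreducible
tempered representations is irreducible \cite{Vog86} and tempered, so $\CT_s$ is
closed under $\times$. Second, for each $\sigma\in\CT_s$, the space of Whittaker
functionals on $\sigma$ has dimension one (\cite{Sha74},
\cite[Chapter 15]{Wal92}).

\subsubsection*{Frobenius reciprocity}
Let $B$ be a closed subgroup of a Lie group $G$, and put
$\delta_{B\bs G}(b)=|\det(\Ad(b)|_{\Fg/\mathfrak b})|^{-1}$. Let $\tau$ and
$\Pi$ be smooth Fr\'echet representations of $B$ and $G$. Let
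$\mathrm{ind}_B^G\tau$ be the unnormalized smooth induction with compact
supports modulo $B$. Bruhat's reciprocity theorem (\cite{Bru56},
\cite[\S5.3]{War72}) says that the separately continuous $G$-invariant bilinear
forms on $\mathrm{ind}_B^G\tau\times\Pi$ are exactly the forms
\[
(f,v)\mapsto\int_{B\bs G}\mu(f(g),\Pi(g)v)\,dg,
\]
where $\mu$ is a uniquely determined bilinear form on $\tau\times\Pi$ such that
\begin{equation}\label{equ: Frob}
\mu(bw,bv)=\delta_{B\bs G}(b)\,\mu(w,v),\qquad b\in B.
\end{equation}
We also recall Bruhat's argument for forms supported on an orbit.

\begin{lem}\label{lem: Bruhat}
Let $\CE$ be a $G$-equivariant bundle with Fr\'echet fibers over a compact
manifold $\CX$, and let $\ell$ be an invariant bilinear form on
$C^\infty(\CX,\CE)\times\Pi$. Let $\CO$ be an orbit which is a closed
submanifold of an invariant open set $\CX'$. Let $o\in\CO$ have stabilizer $B$
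and normal space $\CN_o$. Suppose that $\ell$ vanishes on
$C_c^\infty(\CX'-\CO,\CE)$ but not on $C_c^\infty(\CX',\CE)$. Then for some
$k\geqslant0$ there is a nonzero form on
$(\CE_o\otimes\Sym^k\CN_o^*)\times\Pi$ satisfying \eqref{equ: Frob}.
\end{lem}

\begin{proof}
Let $J_k\subset C_c^\infty(\CX',\CE)$ consist of the sections whose derivatives
of order $<k$ vanish on $\CO$. Since $\CX$ is compact, $\ell$ has finite order.
Cutting off near $\CO$ then shows that $\ell$ vanishes on $J_k$ for large $k$.
Take the largest $k$ for which it does not. Then $\ell$ descends to a nonzero
form on $J_k/J_{k+1}=\mathrm{ind}_B^G(\CE_o\otimes\Sym^k\CN_o^*)$, and Frobenius
reciprocity applies.
\end{proof}

\subsubsection*{The decay estimate}
We consider two situations.
\begin{enumerate}
\item[(a)] $G=G_V$, and $\pi$ is standard of height $\leqslant e$. The element
$a_t$ acts by $t,1,t^{-1}$ on the summands of a decomposition
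$V=X'\oplus V'\oplus Y'$ with $\dim X'=j$. We put $P=P_{X'}$ and
$\beta(t)=\delta_P(a_t)^{1/2}|t|_E^{-je}$.
\item[(b)] $G=\GL_r$, $\pi\in\CT_s$, and $a_t=\mathrm{diag}(t1_j,1_{r-j})$. We
let $P$ be the upper parabolic subgroup of type $(j,r-j)$, and put
$\beta(t)=\delta_P(a_t)^{1/2}|t|_E^{js}$.
\end{enumerate}
In both, $\Fq$ denotes the Lie algebra of the parabolic subgroup opposite to
$P$. Thus $\Ad(a_t^{-1})$ is bounded on $\Fq$ for $0<t\leqslant1$.

\begin{lem}\label{lem: decay}
Let $\Fh\subset\Fg$ be a subalgebra with $\Fh+\Fq=\Fg$. Let $p$ be a seminorm on
$\pi$ and let $\eps>0$. There are finitely many $A_i\in\CU(\Fh_\BC)$ and a
seminorm $p'$ on $\pi$ such that, for all $v\in\pi$ and $0<t\leqslant1$, one can
write
\[
\pi(a_t)v=\sum_i\pi(A_i)v_i\qquad\text{with}\qquad
p(v_i)\leqslant\beta(t)\,t^{-\eps}\,p'(v).
\]
\end{lem}

The proof is in Appendix \ref{sec: app}. Suppose that $\mu$ is a bilinear form
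on $\tau\times\pi$, invariant under a subgroup with Lie algebra $\Fh$. Moving
the $A_i$ to the first variable, we obtain seminorms $q,p'$ such that
\begin{equation}\label{equ: decay}
|\mu(w,\pi(a_t)v)|\leqslant\beta(t)\,t^{-\eps}\,q(w)\,p'(v),\qquad0<t\leqslant1.
\end{equation}

\subsection{Double cosets}\label{sec: cosets}

Only the double cosets for the stabilizer of an isotropic line are needed.
Assume $r=0$, so that $V=W\oplus^\perp D$. Put
\[
W^+=Ex_0\oplus W\oplus Ey_0,\qquad\langle x_0,y_0\rangle=1,\qquad
G^+=G_{W^+},\qquad P^+=P_{Ex_0}.
\]
We view $\CX=P^+\bs G^+$ as a compact manifold of isotropic lines, by
$g\mapsto g^{-1}Ex_0$. Choose $z\in Ex_0+Ey_0$ with $\langle z,x_0\rangle=1$ as
follows, and let $S\subset G^+$ be its stabilizer.
\begin{itemize}
\item In case (B), take $\langle z,z\rangle=-\langle z_0,z_0\rangle$. We
identify $V$ with $z^\perp$, so that $S=G_V$.
\item In case (FJ), take $z$ isotropic. Then $S=G_VU_{Ez}$, which $h_{x_0}$
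identifies with $G_V\ltimes\CH(V)$.
\end{itemize}
In both cases $S$ is the group $H$ of the pair $(W^+,V)$.

Given a hyperbolic pair $x,y\in V$, let $a_t\in G_V$ multiply $x$ by $t$ and $y$
by $t^{-1}$, and fix $\{x,y\}^\perp$. Let $\delta(t)$ and $\delta_+(t)$ be the
values at $a_t$ of the modular characters of the stabilizers of $Ex$ in $G_V$
and in $G^+$. By \eqref{equ: delta},
\begin{equation}\label{equ: delta plus}
\delta_+(t)=\delta(t)\,|t|_E^{2-\dim D}.
\end{equation}
Let $U^S\subset S$ be the group generated by $U_{Ex}\subset G_V$ and, in case
(FJ), by $Ex\subset\CH(V)$.

\begin{lem}\label{lem: orbits}
The manifold $\CX$ is the union of the following $S$-stable sets.
\begin{enumerate}
\item The lines not orthogonal to $z$. They form the open orbit of $Ex_0$, whose
stabilizer is $G_W$.
\item The set $\CZ$ of lines $L\neq Ez$ orthogonal to $z$. It is a closed
submanifold of $\CX-\{Ez\}$ made of at most two orbits, each open in $\CZ$. Each
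orbit contains a line $Ex$ with $x,y\in V$ as above. The group $U^S$ lies in the
unipotent radical of the stabilizer of $Ex$ in $G^+$. The normal space at $Ex$
is an $E$-line, on which $U^S$ acts trivially and $a_t$ acts by $t^{-1}$.
\item In case (FJ), the fixed point $Ez$.
\end{enumerate}
\end{lem}

\begin{proof}
The orbits are given by Witt's theorem. (Two occur in (2) only when
$G_V=\SO(V)$ and $V$ is a hyperbolic plane, and then $\CZ$ consists of two
points.) An element fixing $z$ and $Ex_0$ fixes $x_0$, and hence lies in $G_W$.

A line near $Ex$ is spanned by a vector $x+v+cy$, where
$v\in\{x,y\}^\perp\subset W^+$ is part of a coordinate system. There $\CZ$ is
given by the linear equation $\langle v,z\rangle=0$. So $\CZ$ is a submanifold
with normal space $\Hom_E(Ex,W^+/z^\perp)$, which gives the two actions.
Finally, in case (FJ), \eqref{equ: hy} shows that $cx\in\CH(V)$ sends $x_0$ to
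$x_0+cx$ and $v\in V$ to $v-\langle v,cx\rangle z$. Like the elements of
$U_{Ex}$, it acts trivially on $Ex$ and on $x^\perp/Ex$.
\end{proof}

\section{The integral method}\label{sec: integral}

\subsection{The integral over $R_j\bs\GL_j$}

Let $R_j\subset\GL_j$ be the mirabolic subgroup, that is, the stabilizer of the
row vector $\xi_0=(0,\dots,0,1)$. Embed each $\GL_j$ in the upper left corner of
$\GL_{j+1}$. Then $R_{j+1}=\GL_j\ltimes C_j$, where $C_j\cong E^j$ is the group
of column vectors. The character $\psi_j(c)=\psi_E(\xi_0c)$ of $C_j$ has
stabilizer $R_j$ in $\GL_j$. In this subsection $a_t=t1_j\in\GL_j$.

\begin{lem}\label{lem: mirabolic}
Let $\CM$ be a representation of $R_{j+1}$, $j\geqslant1$. Suppose that for
every functional $\lambda$ on $\CM$ which transforms under $C_j$ by $1$ or by
$\psi_j$, there are $\eta>0$ and a seminorm $p$ with
\begin{equation}\label{equ: hyp}
|\lambda(a_tv)|\leqslant t^\eta p(v),\qquad v\in\CM,\quad0<t\leqslant1.
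\end{equation}
Then
$\Hom_{R_j\ltimes C_j}(\CM,|\det|_E\otimes\psi_j)\cong\Hom_{\GL_j}(\CM,\BC)$.
\end{lem}

\begin{proof}
For $\lambda$ in the first space and $v\in\CM$, define a function on nonzero row
vectors by
\[
\Phi_v(\xi_0g)=|\det g|_E^{-1}\lambda(gv),\qquad g\in\GL_j.
\]
It satisfies
\begin{equation}\label{equ: Phi}
\Phi_{gv}(\xi)=|\det g|_E\,\Phi_v(\xi g),\qquad
\Phi_{cv}(\xi)=\psi_E(\xi c)\,\Phi_v(\xi).
\end{equation}
Write $\xi=\xi_0a_tk$ with $k$ in the standard maximal compact subgroup. By
\eqref{equ: hyp}, $\Phi_v(\xi)=O(\|\xi\|^{\eta-dj})$ near $0$. At infinity,
$\Phi_v$ has polynomial growth of an order independent of $v$. Differentiating
\eqref{equ: Phi} in $c$ shows that $\Phi_v$ times any polynomial is again of the
form $\Phi_{v'}$, so $\Phi_v$ decays rapidly. All these bounds are given by
seminorms of $v$. Therefore
\[
\ell_\lambda(v)=\int_{E^j}\Phi_v(\xi)\,d\xi
\]
is a continuous functional, and it is $\GL_j$-invariant by \eqref{equ: Phi}. The
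function $c\mapsto\ell_\lambda(cv)$ is the Fourier transform of $\Phi_v$, so
$\lambda\mapsto\ell_\lambda$ is injective.

Conversely, let $\ell$ be $\GL_j$-invariant. For $\phi\in\CS(E^j)$, write
$\phi(\xi)=\int\hat\phi(c)\psi_E(\xi c)\,dc$ and put
\[
T_\ell(\phi,v)=\int_{C_j}\hat\phi(c)\,\ell(cv)\,dc.
\]
This form is $\GL_j$-invariant, where $\GL_j$ acts on $\phi$ by right
translation. Apply Frobenius reciprocity on $E^j-\{0\}=R_j\bs\GL_j$. It gives
$\lambda\in\Hom_{R_j}(\CM,|\det|_E)$ such that $T_\ell(\phi,v)=\int\phi\,\Phi_v$
for $\phi\in C_c^\infty(E^j-\{0\})$. In $T_\ell$, replacing $v$ by $cv$ has the
same effect as multiplying $\phi$ by $\psi_E(\xi c)$. Hence
$\lambda(cv)=\psi_j(c)\lambda(v)$, and $\ell_\lambda$ is defined.

Put $\ell'=\ell-\ell_\lambda$. Each distribution $T_{\ell'}(\cdot,v)$ is
supported at $0$, so $c\mapsto\ell'(cv)$ is a polynomial. By moderate growth its
degree is bounded independently of $v$. Suppose $\ell'\neq0$, and let $k$ be the
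largest degree that occurs. Choose a monomial $A$ of degree $k$ in the Lie
algebra of $C_j$ such that $\lambda'=\ell'\circ A$ is nonzero. Then $\lambda'$
is $C_j$-invariant and $\lambda'(a_tv)=t^{-k}\lambda'(v)$. This contradicts
\eqref{equ: hyp}, so $\ell=\ell_\lambda$.
\end{proof}

\subsection{Proof for Theorem \ref{thm: steps}(1)}

We use the notation of \eqref{equ: VW} and may assume $r\geqslant1$. It suffices
to treat $k=r$. Indeed, if $k<r$, choose a representation $\sigma'\in\CT_s$ of
$\GL_{r-k}$. The case already treated then shows that both multiplicities equal
$m(\pi_V,\sigma'\times\sigma\rtimes\pi_W)$.

\subsubsection*{Passage to the mirabolic group}
Let $V'=X\oplus W\oplus Y$, and let $P'=(\GL_r\times G_W)U'$ be the stabilizer
of $X$ in $G_{V'}$. Put $\widetilde P=P'U_X\subset G_V$ in case (B), and
$\widetilde P=P'\ltimes X\subset G_V\ltimes\CH(V)$ in case (FJ). In both cases
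$G_WU'$ is normal in $\widetilde P$, and
\[
\widetilde P/G_WU'=\GL_r\ltimes X=R_{r+1}.
\]
In case (B), the isomorphism $U_X/U'\to X$ used here is $u\mapsto uz_0-z_0$.

Let $\CA$ be the largest Hausdorff quotient of the $\widetilde P$-representation
$\delta_{P'}^{-1/2}\otimes\pi_V\hot\pi_W\hot\omega_V$ on which $G_WU'$ acts
trivially. It is a representation of $R_{r+1}$, and
\begin{align}
m(\pi_V,\sigma\rtimes\pi_W)&=\dim\Hom_{\GL_r}(\CA\hot\sigma,\BC),
\label{equ: top}\\
m(\pi_V,\pi_W)&=\dim\Hom_{N_{r+1}}(\CA,\psi_{N_{r+1}}).\label{equ: bottom}
\end{align}
The first equality is Frobenius reciprocity for $P'\subset G_{V'}$. The second
is the definition in case (B). In case (FJ) it follows from \eqref{equ: mixed}
and \eqref{equ: ev} with $y=y_r$. (Its right-hand side is then the multiplicity
of the variant model (FJ 2) of \cite{Che23}, so that model is covered as well.)

\subsubsection*{Descent}
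For $0\leqslant j\leqslant r$, let $\CL_j$ be the space of bilinear forms $\ell$
on $\CA\times\sigma$ such that
\begin{enumerate}
\item[(i)] $\ell(g\alpha,gu)=|\det g|_E^{r-j}\ell(\alpha,u)$ for $g\in\GL_j$;
\item[(ii)] $\ell(c\alpha,cu)=\ell(\alpha,u)$ for $c\in C_j$, if $j<r$;
\item[(iii)] $\ell(c\alpha,u)=\psi_i(c)\ell(\alpha,u)$ for $c\in C_i$ and
$j<i\leqslant r$;
\item[(iv)] $\ell(\alpha,cu)=\psi_i(c)^{-1}\ell(\alpha,u)$ for $c\in C_i$ and
$j<i<r$.
\end{enumerate}
Then $\dim\CL_r$ is the multiplicity \eqref{equ: top}. Since $\sigma$ has
exactly one Whittaker functional up to scalars, $\dim\CL_0$ is the multiplicity
\eqref{equ: bottom}. We show that $\CL_j\cong\CL_{j-1}$ for
$1\leqslant j\leqslant r$.

Let $\CM_j$ be the Hausdorff quotient of $\CA\hot\sigma$ whose dual consists of
the forms satisfying (ii)--(iv). Let $\GL_j$ act diagonally, twisted by
$|\det|_E^{j-r}$, and let $C_j$ act on $\CA$ alone. These actions descend to
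$\CM_j$, because $R_{j+1}$ normalizes $C_i$ and fixes $\psi_i$ for $i>j$. They
make $\CM_j$ a representation of $R_{j+1}$. Since $R_j=\GL_{j-1}\ltimes C_{j-1}$,
we have
\[
\CL_j=\Hom_{\GL_j}(\CM_j,\BC),\qquad
\CL_{j-1}=\Hom_{R_j\ltimes C_j}(\CM_j,|\det|_E\otimes\psi_j).
\]
By Lemma \ref{lem: mirabolic}, it remains to verify \eqref{equ: hyp} for
$\CM_j$.

\subsubsection*{The estimate}
Let $\lambda$ be a functional on $\CM_j$ which transforms under $C_j$ by $1$ or
$\psi_j$. View it as a form on $\pi_V\times\pi_W\times\omega_V\times\sigma$. In
case (FJ), it transforms under $X=C_r$ by $\psi([\cdot,y])$ with
$y\in\{0,y_r\}$. By \eqref{equ: ev},
\[
\lambda(v,w,\varphi,u)=\lambda_0(v,w,\varphi(y),u)
\]
for a form $\lambda_0$ on $\pi_V\times\pi_W\times\omega_W\times\sigma$. In case
(B), put $\lambda_0=\lambda$.

Let $X_j$ be the span of $x_1,\dots,x_j$, and let $U_j$ be the unipotent radical
of its stabilizer in $\GL_r$. Then $U_j\subset C_j\cdots C_{r-1}$ and
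$U_{X_j}\subset U_jU_X$. So $\lambda_0$ transforms by a character under $U_j$
acting on $\sigma$ alone. It also transforms by a character under $U_{X_j}$
acting on $\pi_V\times\omega_W$. In case (FJ), the action on $\omega_W$ is the
one given by \eqref{equ: mixed}, since $U_j$ fixes $y$. Thus derivatives of the
last variable along $\Fu_j$ come out as scalars, and derivatives of the first
variable along $\Fu_{X_j}$ can be moved to the third.

Now apply Lemma \ref{lem: decay} to $\pi_V(a_t)v$ with $\Fh=\Fu_{X_j}$, and to
$\sigma(a_t)u$ with $\Fh=\Fu_j$. In case (FJ), the point $a_t^{-1}y$ equals $y$
or $ty$, so each seminorm of $\varphi(a_t^{-1}y)$ is bounded by a seminorm of
$\varphi$, uniformly for $t\leqslant1$. For the action on $\CM_j$ we obtain
\[
|\lambda(a_t(v\otimes w\otimes\varphi\otimes u))|\leqslant
|t|_E^{j\theta}\,t^{-2\eps}\,p_1(v)p_2(w)p_3(\varphi)p_4(u),\qquad0<t\leqslant1,
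\]
with seminorms $p_i$. Writing $n=\dim V$, the exponent is
\[
\theta=\Big(\frac{n-j-\kappa}2-e\Big)+\Big(\frac{r-j}2+s\Big)
+\frac{1-\dim D}2-\frac{n-\dim D-r-\kappa}2+(j-r).
\]
The five terms come from $\pi_V$, $\sigma$, $\omega_V$, $\delta_{P'}^{-1/2}$ and
the twist. Their sum is $\theta=\frac12+s-e>0$. For small $\eps$, this gives
\eqref{equ: hyp}, with $p$ the quotient of the projective product of the $p_i$.
\qed

\subsection{The integral over $G_W\bs S$}

We use the notation of Section \ref{sec: cosets}. Let $\pi_V$ be standard of
height $\leqslant e$, and put $\Pi=\pi_V\hot\omega_V$, a representation of $S$.
For $s\in\BR$, the representation $I_s=|\cdot|_E^s\rtimes\pi_W$ is the space of
smooth sections of a $G^+$-equivariant bundle $\CE$ over $\CX$. Restricting to
sections supported in the open orbit and applying Frobenius reciprocity, we get
a map
\[
\res_s:\Hom_S(I_s\hot\Pi,\BC)\longrightarrow\Hom_{G_W}(\pi_W\hot\Pi,\BC).
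\]
Its source has dimension $m(\pi_V,I_s)$, and its target has dimension
$m(\pi_V,\pi_W)$.

\begin{pro}\label{pro: open}
Let $s\geqslant e$.
\begin{enumerate}
\item The map $\res_s$ is injective.
\item In case (B), it is surjective.
\item In case (FJ), each element of the target lies in the image of $\res_s$ for
all sufficiently large $s$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Suppose that a nonzero invariant form vanishes on the open orbit. Add the
other orbits one at a time, in the order of Lemma \ref{lem: orbits}. Then Lemma
\ref{lem: Bruhat} gives a nonzero form $\mu$ on
$(\CE_o\otimes\Sym^k\CN_o^*)\times\Pi$ satisfying \eqref{equ: Frob}, where
$o=Ex\in\CZ$ or, in case (FJ), $o=Ez$.

The case $o=Ez$ is impossible, since the center of $\CH(V)$ acts unipotently on
the first factor and by $\psi$ on the second.

Let $o=Ex$, with stabilizer $B$. By Lemma \ref{lem: orbits}, $U^S$ acts
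trivially on the first factor, and $a_t$ acts on it by a scalar of absolute
value $\delta_+(t)^{1/2}|t|_E^st^k$. Comparing the tangent spaces of $\CX$ and
$\CZ$ gives $\delta_{B\bs S}(a_t)=\delta_+(t)|t|_E^{-1}$. So $\mu$ is
$U^S$-invariant in the second variable, and
\[
|\mu(w,\Pi(a_t)v)|=\delta_+(t)^{1/2}|t|_E^{-1-s}t^{-k}\,|\mu(w,v)|.
\]
In case (FJ), invariance under $Ex\subset\CH(V)$ means that $\mu$ factors
through evaluation at $0$ in the mixed model for $Ex$. On the value at $0$, the
group $U_{Ex}$ acts trivially and $a_t$ acts by a scalar of absolute value
$|t|_E^{1/2}$. In both cases, fix all variables except the one in $\pi_V$ and
use \eqref{equ: delta plus}. We get a nonzero $U_{Ex}$-invariant functional
$\lambda$ on $\pi_V$ with
\[
|\lambda(\pi_V(a_t)v)|=\delta(t)^{1/2}|t|_E^{-s-1/2}t^{-k}\,|\lambda(v)|.
\]
By \eqref{equ: decay}, the left-hand side is
$O(\delta(t)^{1/2}|t|_E^{-e}t^{-\eps})$ as $t\to0$. This contradicts
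$s\geqslant e$.

For (2) and (3), let $\mu$ lie in the target of $\res_s$, and consider
\begin{equation}\label{equ: integral}
\int_{G_W\bs S}\mu(f(g),\Pi(g)v)\,dg,\qquad f\in I_s,\quad v\in\Pi.
\end{equation}
It suffices to show that this integral converges absolutely and is bounded by
seminorms of $f$ and $v$. It is then an invariant form whose image under
$\res_s$ is $\mu$.

(2) If $V$ is anisotropic, then $S$ is compact and there is nothing to prove.
Otherwise $G_W\bs G_V$ is the quadric
$\langle v,v\rangle=\langle z_0,z_0\rangle$ in $V$, and we use polar coordinates
on it \cite[\S2]{FJ80}. There are a hyperbolic pair $x,y\in V$ with
$z_0\in Ex+Ey$, and a maximal compact subgroup $K$ of $G_V$, such that
\[
\int_{G_W\bs G_V}\phi(g)\,dg\ll\int_0^\infty\!\!\int_K
\phi(a_tk)\max\big(\delta(t),\delta(t)^{-1}\big)\,dk\,\frac{dt}t
\]
for all $\phi\geqslant0$. Indeed, with $u=|\log t|$, the radial density is
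$\cosh^a u\,\sinh^b u$ with $a+b=d\dim V-2$ when $F=\BR$, and
$\sinh^{\dim V-2}(2u)$ when $F=\BC$. Exchanging $x$ and $y$ replaces $t$ by
$t^{-1}$, so it suffices to treat $t\leqslant1$.

Since $z_0$ is anisotropic, $\langle z_0,y\rangle\neq0$. By Witt's theorem, the
orbit of $z_0$ under the stabilizer of $Ey$ is open in the quadric. This says
that $\Fg_W+\Fq=\Fg_V$, so \eqref{equ: decay} gives
\begin{equation}\label{equ: bound mu}
|\mu(w,\pi_V(a_t)v)|\leqslant\delta(t)^{1/2}|t|_E^{-e}t^{-\eps}q(w)p'(v).
\end{equation}
Next, $x_0\in E^\times z_0+Ez$, so $\langle x_0,y\rangle\neq0$. Hence some
$\bar u$ in the unipotent radical of the stabilizer of $Ey$ in $G^+$ sends
$Ex_0$ to $Ex$. Choose $\gamma\in G^+$ with $\gamma x=x_0$ and $\gamma y=y_0$.
Then $b=(\gamma\bar u)^{-1}$ lies in $P^+$, and
\[
a_t=b\cdot(\gamma a_t\gamma^{-1})\cdot\gamma\,(a_t^{-1}\bar ua_t).
\]
Here $\gamma a_t\gamma^{-1}$ is the element $t$ of $\GL(Ex_0)$, and
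$a_t^{-1}\bar ua_t$ stays bounded for $t\leqslant1$. So there is a seminorm $q'$
on $I_s$ with
\begin{equation}\label{equ: bound f}
q(f(a_tk))\leqslant\delta_+(t)^{1/2}|t|_E^s\,q'(f)
=\delta(t)^{1/2}|t|_E^{s+1/2}q'(f).
\end{equation}
By \eqref{equ: bound mu} and \eqref{equ: bound f}, the integral over
$t\leqslant1$ is bounded by seminorms of $f$ and $v$ times
$\int_0^1|t|_E^{1/2+s-e}t^{-\eps}\,dt/t$. This is finite for small $\eps$.

(3) Here $G_W\bs S=\CH(V)$. Fix a hermitian norm $\|\cdot\|$ on $W^+$. The
formula $f(g)=\|g^{-1}x_0\|^{-ds}f_0(g)$ identifies $I_s$ with $I_0$ as
Fr\'echet spaces. Let $g=(w,c)\in\CH(V)$. By \eqref{equ: hy}, the quantities
$w$, $c$ and $1=\langle z,g^{-1}x_0\rangle$ are fixed real-linear functions of
$g^{-1}x_0$. So
\[
\|g^{-1}x_0\|\gg1+\|w\|+|c|.
\]
By the moderate growth of $I_0$ and $\Pi$, there are seminorms $q,p$ and an
integer $k$, all independent of $s$, such that
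\[
|\mu(f_0(g),\Pi(g)v)|\leqslant(1+\|w\|+|c|)^kq(f_0)p(v).
\]
Hence \eqref{equ: integral} converges, with the required bound, once
$ds>k+\dim_\BR\CH(V)$.
\end{proof}

\subsection{Proof for Theorem \ref{thm: steps}(2)}

In case (B), this is Proposition \ref{pro: open}(1)(2) with $s=e$.

In case (FJ), we have $V=W$. Let $s,s'\geqslant e$ with $|s-s'|<\frac12$. The
representations $|\cdot|_E^{s'}\rtimes\pi_V$ and $I_s$ are standard of heights
$\leqslant s'$ and $\leqslant s$. Applying Theorem \ref{thm: steps}(1) once on
each side gives
\[
m(\pi_V,I_s)=m(|\cdot|_E^{s'}\rtimes\pi_V,I_s)
=m(|\cdot|_E^{s'}\rtimes\pi_V,\pi_W).
\]
The last term does not involve $s$. So $m(\pi_V,I_s)$ is locally constant, and
hence constant, on $[e,\infty)$. By Proposition \ref{pro: open}(1), this
constant is at most $m(\pi_V,\pi_W)$. By Proposition \ref{pro: open}(3), every
finite-dimensional subspace of the target of $\res_s$ lies in the image for
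large $s$. So the constant equals $m(\pi_V,\pi_W)$. \qed

\section{Proof for Theorem \ref{thm: main}}\label{sec: main}

\subsection{Removing the largest exponent}

\begin{pro}\label{pro: remove}
Let $\pi_1,\pi_2$ be standard representations of height $\leqslant e$, attached
to an admissible pair. Then
$M(\sigma_1,\sigma_2)=m(\sigma_1\rtimes\pi_1,\sigma_2\rtimes\pi_2)$ is
independent of $\sigma_1,\sigma_2\in\CT_e$. In particular it equals
$m(\pi_1,\pi_2)$.
\end{pro}

\begin{proof}
Each $\sigma_i\rtimes\pi_i$ is standard of height $\leqslant e$. Let $n_i$ be
the dimension of the space underlying $\pi_i$. If $\sigma_i$ is a representation
of $\GL_{k_i}$, put $d_i=n_i+2k_i$, and call $L=\max(d_1,d_2)$ the \emph{level}
of $(\sigma_1,\sigma_2)$. The possible levels start at $\max(n_1,n_2)$ and
increase in steps of $1$ in case (B), and of $2$ in case (FJ). Let
$\rho_k\in\CT_e$ be the product of $k$ copies of $|\cdot|_E^e$, so that
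$\rho_0\rtimes\pi_i=\pi_i$.

Suppose $d_1=L$, and define $k$ by $n_2+2k\in\{L-1,L\}$. Then
\[
M(\sigma_1,\sigma_2)=M(\sigma_1,\rho_0)=M(\sigma_1,\rho_k)
=M(\sigma_1,\rho_{k+1})=M(\rho_0,\rho_{k+1}).
\]
The third equality is Theorem \ref{thm: steps}(2). The others are Theorem
\ref{thm: steps}(1), applied in the last one with the two sides exchanged. The
final term depends only on $L$, and the pair $(\rho_0,\rho_{k+1})$ has the next
possible level. The symmetric statement holds if $d_2=L$.

In case (B), the parity of $L$ determines which $d_i$ equals $L$. In case (FJ),
Theorem \ref{thm: steps}(1) lets us first arrange $d_1=d_2=L$ without changing
$M$. So $M$ depends only on the level, and it takes the same value at
consecutive levels.
\end{proof}

\subsection{The induction}

We prove Theorem \ref{thm: main} by induction on $l_V+l_W$. There is nothing to
prove if this sum is zero. Otherwise, let $e$ be the largest real part of all
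the exponents. By symmetry we may assume $e=\Re(s_{V,1})$. Then
$\pi_V=\sigma\rtimes\pi_{V'}$, where $\sigma\in\CT_e$ and $\pi_{V'}$ is obtained
by omitting the first factor. Both $\pi_{V'}$ and $\pi_W$ are standard of height
$\leqslant e$. Proposition \ref{pro: remove} and the induction hypothesis give
\[
m(\pi_V,\pi_W)=m(\pi_{V'},\pi_W)=m(\pi_{V_0},\pi_{W_0}).
\]
This proves Theorem \ref{thm: main}. \qed

\appendix
\section{A decay lemma}\label{sec: app}

We prove Lemma \ref{lem: decay}. Let $K$ be a maximal compact subgroup of $G$,
and let $\Xi_G$ be Harish-Chandra's function. Let $(\,,)$ be the usual
$K$-invariant inner product on $\pi$, given for an induced representation by
integration over $K$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $\tau$ is an irreducible tempered representation of a real
reductive group $M$, there is a seminorm $q$ with
$|(\tau(m)v,w)|\leqslant\Xi_M(m)q(v)q(w)$ \cite{CHH88,Sun09}.
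\item[(F2)] For a parabolic subgroup $Q$ with Levi quotient $M$, write
$g\in b(g)K$ with $b(g)\in Q$. Then
$\int_K(\delta_Q^{1/2}\Xi_M)(b(kg))\,dk=\Xi_G(g)$. Moreover
$\Xi_G(cg)\ll\Xi_G(g)$ for $c$ in a compact set, and
$\Xi_G(a_t)\ll\delta_P(a_t)^{1/2}t^{-\eps}$ for $0<t\leqslant1$. See
\cite[\S4.5]{Wal88} and \cite[\S1.5]{BP20}.
\item[(F3)] Let $\Delta=1-\sum Z_i^2$, where $(Z_i)$ is an orthonormal basis of
the Lie algebra of $K$ for an invariant inner product. The norms
$\|\Delta^kv\|$ define the topology of $\pi$. There is an orthonormal basis of
$K$-finite vectors $w_n$ with $\Delta w_n=c_nw_n$, $c_n\geqslant1$, and
$\sum_nc_n^{-k}<\infty$ for large $k$ \cite{BK14}.
\end{enumerate}

\subsection{Matrix coefficients}

In situation (b), put $\Psi(g)=\Xi_G(g)|\det g|_E^s$. In situation (a), fix a
$K$-invariant hermitian norm on $V$. Let $\Lambda(g)\geqslant1$ be the $d$-th
power of the operator norm of $g$ on the exterior algebra of $V$ over $E$, and
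put $\Psi=\Xi_G\Lambda^e$. Note that $\Lambda(a_t)\ll|t|_E^{-j}$ for
$t\leqslant 1$. In both situations, (F2) gives
\begin{equation}\label{equ: Psi}
\Psi(cg)\ll\Psi(g)\ \ (c\text{ in a compact set}),\qquad
\Psi(a_t)\ll\beta(t)t^{-\eps}\ \ (0<t\leqslant1).
\end{equation}
We claim that there is a seminorm $q$ on $\pi$ with
\begin{equation}\label{equ: coefficient}
|(\pi(g)v,w)|\leqslant\Psi(g)\,q(v)\,q(w).
\end{equation}

In situation (b), this is (F1). In situation (a), $\pi$ is induced from
$\tau\otimes\zeta$ on the stabilizer $Q$ of an isotropic flag
$X^1\subset\cdots\subset X^l$. Here $\tau$ is irreducible and tempered, and
\[
\zeta(b)=\prod_{i=1}^l|\det(b|_{X^i})|_E^{e_i-e_{i+1}},\qquad e_{l+1}=0.
\]
Each $\det(b|_{X^i})$ is an eigenvalue of $b$ on the exterior algebra, and each
exponent is nonnegative. So $\zeta(b)\leqslant\Lambda(b)^e$. Also
$\Lambda(b(kg))=\Lambda(g)$. By (F1), the integrand in
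$(\pi(g)v,w)=\int_K(v(kg),w(k))\,dk$ is therefore bounded by
$\Lambda(g)^e(\delta_Q^{1/2}\Xi_M)(b(kg))$ times seminorms of $v$ and $w$. Now
(F2) gives \eqref{equ: coefficient}.

\subsection{Smoothing}

Let $p$ be the seminorm in Lemma \ref{lem: decay}. By (F3), we can choose $k$
such that $p(v)+q(v)\ll\|\Delta^kv\|$, and then $k'$ such that
$\sum_nc_n^{2k-k'}<\infty$. Let $\phi\in C_c^{2k'}(G)$. Then
$\Delta^{k'}\pi(\phi)=\pi(\phi')$ for a continuous compactly supported function
$\phi'$. By \eqref{equ: Psi} and \eqref{equ: coefficient},
\begin{equation}\label{equ: smoothing}
p(\pi(\phi)\pi(g)v)\ll\sum_nc_n^{k-k'}|(\pi(\phi')\pi(g)v,w_n)|
\ll\Psi(g)\,q(v)\sum_nc_n^{2k-k'}\ll\Psi(g)\,q(v).
\end{equation}

\subsection{Proof for Lemma \ref{lem: decay}}

Put $l=2k'$. We claim that there are finitely many $A_i\in\CU(\Fh_\BC)$,
$A_i'\in\CU(\Fq_\BC)$ and $\phi_i\in C_c^l(G)$ such that
\begin{equation}\label{equ: identity}
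v=\sum_i\pi(A_i)\pi(\phi_i)\pi(A_i')v,\qquad v\in\pi.
\end{equation}

On $\BR$, multiply $\max(x,0)^{l+1}/(l+1)!$ by a cutoff equal to $1$ near $0$.
The result is of class $C^l$, and its derivative of order $l+2$ is the Dirac
measure plus a smooth function. Take products of this identity in a chart
centered at $1\in G$. We obtain a finite expression
\[
f(1)=\sum_\alpha\int_G\phi_\alpha(g)\,\partial^\alpha f(g)\,dg,
\]
valid for all smooth $f$, where the $\phi_\alpha\in C_c^l(G)$ have supports as
close to $1$ as we like. Since $\Fh+\Fq=\Fg$, the right-invariant vector fields
from $\Fh$ and the left-invariant vector fields from $\Fq$ span the tangent
bundle near $1$. The two families commute. So near $1$, each $\partial^\alpha$
is a combination, with smooth coefficients, of products of an operator from
$\CU(\Fh_\BC)$ and an operator from $\CU(\Fq_\BC)$. Taking $f(g)=\pi(g)v$ gives
\eqref{equ: identity}.

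Apply \eqref{equ: identity} to $\pi(a_t)v$. This gives
$\pi(a_t)v=\sum_i\pi(A_i)v_i$ with
\[
v_i=\pi(\phi_i)\,\pi(a_t)\,\pi\big(\Ad(a_t^{-1})A_i'\big)v.
\]
For $t\leqslant1$, the elements $\Ad(a_t^{-1})A_i'$ stay in a bounded subset of
a finite-dimensional subspace of $\CU(\Fq_\BC)$. By \eqref{equ: smoothing} and
\eqref{equ: Psi}, there is a seminorm $p'$ with
$p(v_i)\leqslant\beta(t)t^{-\eps}p'(v)$. \qed

\end{document}
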